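\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cat}{{}^\frown}
\newcommand{\lex}{\le_{\mathrm{lex}}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[Pseudo-Prikry sequences from leftmost branches]
{Pseudo-Prikry sequences from leftmost branches:\\
a short proof of the fat-tree theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambie-Hanson proved a general existence theorem for pseudo-Prikry
sequences using exact upper bounds from PCF theory. We give a short,
self-contained proof of the full theorem. The required sequence
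consists of the leftmost branches of certain trees among the branches
that lie in an elementary submodel. The same proof allows the trees to
depend on the coordinate. This removes a cardinal arithmetic hypothesis
from one of Lambie-Hanson's theorems on diagonal sequences.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $V$ is an inner model of $W$, and both satisfy ZFC.
\emph{We work in $W$ unless we say otherwise.} In particular,
cardinalities, cofinalities and successor cardinals without a
superscript are computed in $W$.

The following definitions are made in $V$, for a fixed regular cardinal
$\kappa$. A subset of a regular cardinal $\varepsilon\ge\kappa$ is a
\emph{$(<\kappa)$-club} if it is unbounded in $\varepsilon$ and contains
all its limit points below $\varepsilon$ of cofinality less than
$\kappa$. Let $m<\omega$ and let
$\lambda_0,\dots,\lambda_m\ge\kappa$ be regular. A \emph{fat tree of
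type $\langle\lambda_0,\dots,\lambda_m\rangle$} is a nonempty set
$T\subseteq\bigcup_{k\le m+1}\prod_{i<k}\lambda_i$, closed under initial
segments, such that
\[
  \suc_T(s)=\{\delta : s\cat\delta\in T\}
\]
is a $(<\kappa)$-club in $\lambda_{\lh(s)}$ for every $s\in T$ of length
$\lh(s)\le m$. A \emph{branch} is a node of length $m+1$.

If $Y$ is directed by inclusion, \emph{for large $y$} means: for all
$y\in Y$ that include some fixed $y_0\in Y$.

\begin{theorem}\label{main}
Assume the following.
\begin{enumerate}
\item $\kappa\le\lambda$ are cardinals of $V$, $\kappa$ is regular in
$V$, and $\mu=(\lambda^+)^V$ is a cardinal of $W$.
\item $Y\in W$ is a $\subseteq$-directed subset of
$(\mathcal P_\kappa(\lambda))^V$ with $\bigcup Y=\lambda$ and
$|Y|^{+3}<\mu$.
\item $\langle T_y(\alpha):y\in Y,\ \alpha<\mu\rangle\in W$. For each
$y\in Y$, the sequence $\langle T_y(\alpha):\alpha<\mu\rangle$ belongs
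to $V$ and consists there of fat trees of one type
$\langle\lambda_{y,0},\dots,\lambda_{y,m_y}\rangle$, with entries in
$[\kappa,\lambda]$.
\end{enumerate}
Then there is $\langle p_y:y\in Y\rangle\in W$, with
$p_y\in\prod_{i\le m_y}\lambda_{y,i}$, such that:
\begin{enumerate}
\item[(i)] for every $\alpha<\mu$, we have $p_y\in T_y(\alpha)$ for
large $y$;
\item[(ii)] for every regular $\nu$ with $\nu^{++}<\mu$, for large $y$,
all entries of $p_y$ have cofinality greater than $\nu$.
\end{enumerate}
\end{theorem}

When the trees do not depend on $y$, this is the main theorem of
Lambie-Hanson \cite[Theorem~1.7]{LH}. His ordinals $\delta_{i,y}$ are
our $p_y(i)$.

\subsection*{Previous results}
Suppose that $\kappa$ is inaccessible in $V$ and a singular cardinal in
$W$, and that $\kappa^+$ is preserved. D\v zamonja and Shelah \cite{DS}
showed that, for any list in $V$ of $\kappa^+$ clubs of $\kappa$, some
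sequence in $W$ of length $\cf(\kappa)$ is eventually in each of them.
Gitik \cite{G1} independently obtained a similar result under a cardinal
arithmetic assumption. Such sequences are called \emph{pseudo-Prikry
sequences}. Magidor and Sinapova \cite{MS} weakened the hypotheses and
treated clubs in $\mathcal P_\kappa(\kappa^{+m})$, and Gitik \cite{G2}
gave further extensions and limitations. Lambie-Hanson's theorem
generalizes these results of \cite{DS,MS}, and obtains all the
cofinality bounds in (ii) with a single sequence.

The proof in \cite{LH} is the only earlier proof of the full theorem
known to us. For each level of the trees it constructs a $\mu$-sequence
of ordinal functions and takes an exact upper bound. This is done by
recursion on the level, and a separate argument shows that the bounds
eventually form branches. The existence of exact upper bounds with large
cofinalities is a theorem of Shelah, quoted from
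\cite[Theorem~2.15 and Lemma~2.19]{AM}. Its proof passes from club
guessing to strongly increasing subsequences, then to the bounding
projection property, and then to exact upper bounds.

\subsection*{What is new}
Our proof needs no sequences of ordinal functions and no theory of exact
upper bounds, and it treats all levels at once. We thin the trees by one
recursive formula, take a suitable elementary submodel $M$ and a set $B$
cofinal in $M\cap\mu$, and define
\begin{quote}
$p_y$ = the leftmost branch in $M$ that is common to the thinned trees
at coordinate $y$ with indices in $B$.
\end{quote}
A counting argument shows that $\langle p_y:y\in Y\rangle\in M$. Then (i)
follows from elementarity, and (ii) from being leftmost.

Sections~\ref{thin}--\ref{left} contain the entire proof. They assume
only textbook facts about clubs and elementary submodels. The one
instance of club guessing that we use is proved in a paragraph.
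Dependence of the trees on $y$ is also new, and costs nothing. In
Section~\ref{diag} we use it to remove the hypothesis on $2^{\aleph_0}$
from \cite[Theorem~5.6]{LH}.

Several ingredients are borrowed. Recursion in $V$ along the sets
$c_\gamma$ and $e_\gamma^{-1}[y]$ below is used in \cite{LH}, for
functions in place of trees. Lemma~\ref{guess} and its proof are
Shelah's \cite[Chapter~III]{Sh}. Lemma~\ref{model} adapts his
construction of stationary sets in the approachability ideal
\cite{Sh420}; see \cite{K} for an exposition of both arguments. Rounding
an ordinal up into a given set is the usual projection operation of PCF
theory. Elementarity is used in a similar way, to prove maximality of
Prikry sequences over the core model, by Schimmerling and Zhang
\cite{SZ}.

\section{Thinning the trees}\label{thin}

Assume the hypotheses of Theorem~\ref{main}. Then $\mu=|\lambda|^+$ is
regular. The directed set $Y$ has no largest member, so it is infinite.
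Also $\kappa>\omega$, since otherwise $|\lambda|\le|Y|$ and
$\mu\le|Y|^+$. For every limit ordinal $\delta<\mu$,
\begin{equation}\label{cof}
  \cf(\delta)>|Y|\quad\Longrightarrow\quad\cf^V(\delta)<\kappa.
\end{equation}
Indeed, if $\varepsilon=\cf^V(\delta)\ge\kappa$, then
$\varepsilon\le\lambda$, and $\{\sup(y\cap\varepsilon):y\in Y\}$ is a
cofinal subset of $\varepsilon$.

In $V$, fewer than $\kappa$ many $(<\kappa)$-clubs of a regular
$\varepsilon\ge\kappa$ intersect in a $(<\kappa)$-club, by the usual
interleaving argument of length $\omega$. Hence fewer than $\kappa$ fat
trees of one type intersect in a fat tree.

For any tree $T$ of finite sequences of ordinals, let $T^-$ be the
result of cutting off the least successor of every node:
\[
  T^-=\{s\in T : \forall i<\lh(s)\ \exists\delta<s(i)\
        \ (s\restriction i)\cat\delta\in T\}.
\]
If $T$ is fat, then so is $T^-$. If $S\subseteq T$, then
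$S^-\subseteq T^-$.

In $V$, choose for each $\gamma<\mu$ an injection
$e_\gamma:\gamma\to\lambda$ and a set $c_\gamma\subseteq\gamma$ of size
less than $\kappa$, such that $c_\gamma$ is club in $\gamma$ whenever
$\gamma$ is a limit ordinal with $\cf^V(\gamma)<\kappa$. For $y\in Y$,
define by recursion on $\gamma<\mu$
\[
  U_y(\gamma)=\Bigl(T_y(\gamma)\cap
  \bigcap\{U_y(\beta):\beta\in c_\gamma\cup e_\gamma^{-1}[y]\}\Bigr)^-,
\]
omitting the big intersection if its index set is empty. For each fixed
$y$, this recursion takes place in $V$ and intersects fewer than
$\kappa$ trees at each step. So
$\langle U_y(\gamma):\gamma<\mu\rangle\in V$, and each $U_y(\gamma)$ is
a fat subtree of $T_y(\gamma)$. The whole array
$\vec U=\langle U_y(\gamma):y\in Y,\ \gamma<\mu\rangle$ belongs to $W$.
The definition gives:
\begin{align}
  \alpha<\beta<\mu\quad&\Longrightarrow\quad
    U_y(\beta)\subseteq U_y(\alpha)\ \text{ for large }y;
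    \label{decr}\\
  \emptyset\ne B\subseteq c_\gamma\quad&\Longrightarrow\quad
    U_y(\gamma)\subseteq\Bigl(\bigcap_{\beta\in B}U_y(\beta)\Bigr)^-
    \ \text{ for all }y. \label{prune}
\end{align}
For \eqref{decr}, note that $e_\beta(\alpha)\in y$ for large $y$.

\section{The elementary submodel}

Fix a sufficiently large regular cardinal $\chi$. Recall that if
$A\in N\prec H(\chi)$ and $|A|\subseteq N$, then $A\subseteq N$. In this
section $\tau$ is a regular cardinal with $|Y|<\tau$ and
$\Lambda:=\tau^{++}<\mu$. In particular, $\tau$ is uncountable.

\begin{lemma}[Shelah]\label{guess}
There is a family $\mathcal D$ of at most $\Lambda$ subsets of
$\Lambda$, each of order type $\tau$, such that every club of $\Lambda$
includes a member of $\mathcal D$.
\end{lemma}

\begin{proof}
For each $\zeta<\Lambda$ of cofinality $\tau$, fix a club
$d_\zeta\subseteq\zeta$ of order type $\tau$. For a club
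$E\subseteq\Lambda$, let $\mathcal D(E)$ consist of the sets
$d_\zeta\cap E$, where $\zeta<\Lambda$ is a limit point of $E$ of
cofinality $\tau$. These sets have order type $\tau$. If no
$\mathcal D(E)$ works, build a decreasing sequence of clubs
$\langle E_j:j<\tau^+\rangle$, intersecting at limits, such that
$E_{j+1}$ includes no member of $\mathcal D(E_j)$. Let $\zeta$ be a
limit point of cofinality $\tau$ of the club $\bigcap_jE_j$. Then
$\langle d_\zeta\cap E_j:j<\tau^+\rangle$ is strictly decreasing. This
is impossible, as $|d_\zeta|=\tau$.
\end{proof}

\begin{lemma}\label{model}
There are $M\prec H(\chi)$ with
$\{Y,\vec U,\lambda,\mu\}\cup\tau\subseteq M$, an ordinal $\gamma<\mu$,
and a set $B\subseteq c_\gamma\cap M$, such that:
\begin{enumerate}
\item[(a)] $B$ is cofinal in $M\cap\mu$;
\item[(b)] every subset of $B$ of size less than $\tau$ is included in
some $b\in M$ with $b\subseteq B$;
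\item[(c)] every subset of $M$ of size less than $\tau$ is included in
some $X\in M$ with $|X|<\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\mathcal D$ from Lemma~\ref{guess}. Let
$\langle N_\xi:\xi<\Lambda\rangle$ be a continuous increasing chain of
elementary submodels of $H(\chi)$ of size $\Lambda$, with
\[
  \{Y,\vec U,\lambda,\mu\}\cup\Lambda\cup\mathcal D\subseteq N_0
  \qquad\text{and}\qquad
  \langle N_\eta:\eta\le\xi\rangle\in N_{\xi+1}.
\]
The ordinals $\gamma_\xi=\sup(N_\xi\cap\mu)\in N_{\xi+1}\cap\mu$ form a
continuous, strictly increasing sequence. Its supremum $\gamma<\mu$ has
cofinality $\Lambda$, so $c_\gamma$ is club in $\gamma$ by \eqref{cof}.
Thus $\{\xi<\Lambda:\gamma_\xi\in c_\gamma\}$ is club in $\Lambda$ and
includes some $d\in\mathcal D$. Put
\[
  \zeta=\sup d,\qquad M=N_\zeta,\qquad B=\{\gamma_\xi:\xi\in d\}.
\]
Then $B\subseteq c_\gamma\cap M$, and (a) holds.

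For $\xi<\zeta$, the set $\{\gamma_\eta:\eta\in d\cap\xi\}$ is definable
from $d$, $\mu$ and $\langle N_\eta:\eta\le\xi\rangle$, so it belongs to
$M$. Since $\cf(\zeta)=\tau$, this gives (b).

For (c), let $Z\subseteq M$ have size less than $\tau$. Choose $X\in M$
of least cardinality with $Z\subseteq X$. We have $|X|\le\Lambda$,
because $Z\subseteq N_\xi\in M$ for some $\xi<\zeta$. Suppose that $|X|$
is one of the regular cardinals $\tau,\tau^+,\tau^{++}$, and take a
bijection $f:|X|\to X$ in $M$. Then $Z\subseteq f[\eta]$ for some
$\eta<|X|$, and $f[\eta]\in M$ since $\Lambda\subseteq M$. This
contradicts the choice of $X$. Hence $|X|<\tau$.
\end{proof}

\section{Leftmost branches}\label{left}

A \emph{solution} is a sequence $q=\langle q_y:y\in Y\rangle$, with
$q_y\in\prod_{i\le m_y}\lambda_{y,i}$, such that for every $\alpha<\mu$
we have $q_y\in U_y(\alpha)$ for large $y$. A solution $p$ is
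\emph{least} if for every solution $q$ we have $p_y\lex q_y$ for large
$y$. Here $\lex$ is the lexicographic order, which well-orders each of
these finite products. Both notions are definable in $H(\chi)$ from
$\vec U$. Since $Y$ is directed, any two least solutions agree for large
$y$.

\begin{proposition}\label{least}
Let $\tau>|Y|$ be regular, with $\tau^{++}<\mu$. Then there is a least
solution $p$ such that, for large $y$, all entries of $p_y$ have
cofinality greater than $\tau$.
\end{proposition}

\begin{proof}
Take $M,\gamma,B$ from Lemma~\ref{model}. Note that $Y\subseteq M$. Put
\[
  R_y=\bigcap_{\beta\in B}U_y(\beta).
\]
By \eqref{prune}, $U_y(\gamma)\subseteq R_y^-\subseteq R_y$ for every
$y$.

For $\delta<\lambda$, let $\delta^*$ be the least ordinal in $M$ with
$\delta^*\ge\delta$. Then
\begin{equation}\label{gap}
  \delta<\delta^*\quad\Longrightarrow\quad\cf(\delta^*)>\tau.
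\end{equation}
Indeed, if $\delta^*$ is a successor or has cofinality at most $\tau$,
then $M$ includes a cofinal subset of $\delta^*$, whereas
$M\cap[\delta,\delta^*)=\emptyset$.

\step{Step 1. If $s\in M$ and $s\cat\delta\in R_y$, then
$s\cat\delta^*\in R_y$.}

We may assume $\delta<\delta^*$. Then $\cf^V(\delta^*)<\kappa$, by
\eqref{gap} and \eqref{cof}. Fix $\beta\in B$ and let
$C=\suc_{U_y(\beta)}(s)$, so that $\delta\in C\in M$. The ordinal
$\sup C=\lambda_{y,\lh(s)}$ belongs to $M$ and has $V$-cofinality at
least $\kappa$, so $\delta^*<\sup C$. The ordinal $\sup(C\cap\delta^*)$
belongs to $M\cap[\delta,\delta^*]$, so it equals $\delta^*$. As $C$ is
a $(<\kappa)$-club in $V$, we get $\delta^*\in C$.

\step{Step 2. Every $s\in R_y\cap M$ extends to a branch in
$R_y\cap M$.}

Suppose $\lh(s)\le m_y$. The set $\{\beta\in c_\gamma:s\in U_y(\beta)\}$
belongs to $V$, has size less than $\kappa$ there, and includes $B$. So
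the corresponding sets $\suc_{U_y(\beta)}(s)$ have a common element
$\delta$, and $s\cat\delta\in R_y$. By Step~1,
$s\cat\delta^*\in R_y\cap M$. Repeat until the length is $m_y+1$.

\medskip
Since the empty sequence is in $R_y\cap M$, we may now define
\[
  p_y=\text{the lexicographically least branch in }R_y\cap M,
  \qquad p=\langle p_y:y\in Y\rangle.
\]

\step{Step 3. $p\in M$.}

By Lemma~\ref{model}(c), there is $X\in M$ of size less than $\tau$ that
contains every $p_y$. As $X\subseteq M$, each $p_y$ is the least branch
in $R_y\cap X$. For each pair $(y,s)\in Y\times X$ with $s\notin R_y$,
choose $\beta\in B$ with $s\notin U_y(\beta)$. Fewer than $\tau$
ordinals are chosen, so by Lemma~\ref{model}(b) they all lie in some
$b\in M$ with $b\subseteq B$. Then, for every $y$,
\[
  R_y\cap X=\{s\in X : s\in U_y(\beta)\text{ for all }\beta\in b\}.
\]
Thus $p$ is definable from $X,b,\vec U\in M$.

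\step{Step 4. $p$ is a least solution.}

Given $\alpha\in M\cap\mu$, choose $\beta\in B$ above $\alpha$. By
\eqref{decr}, $p_y\in U_y(\beta)\subseteq U_y(\alpha)$ for large $y$.
Since $p\in M$, elementarity shows that $p$ is a solution: if some
$\alpha<\mu$ were a counterexample, there would be one in $M$.

Let $q\in M$ be a solution. Every $q_y$ belongs to $M$, and
$q_y\in U_y(\gamma)\subseteq R_y$ for large $y$. Hence $p_y\lex q_y$ for
large $y$. So no solution in $M$ is a counterexample to $p$ being least,
and by elementarity there is none at all.

\step{Step 5. For large $y$, all entries of $p_y$ have cofinality
greater than $\tau$.}

By Step~4, $p_y\in U_y(\gamma)\subseteq R_y^-$ for large $y$. Fix such a
$y$ and any $i\le m_y$, and let $s=p_y\restriction i\in M$. By the
definition of $R_y^-$, there is $\delta<p_y(i)$ with
$s\cat\delta\in R_y$. Since $p_y(i)\in M$, we have
$\delta^*\le p_y(i)$. By Steps~1 and~2, $s\cat\delta^*$ extends to a
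branch in $R_y\cap M$. The minimality of $p_y$ therefore gives
$\delta^*=p_y(i)>\delta$. By \eqref{gap}, $\cf(p_y(i))>\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $|Y|^{+3}<\mu$, Proposition~\ref{least} applies with $\tau=|Y|^+$
and gives a least solution $p$. It satisfies (i), because
$U_y(\alpha)\subseteq T_y(\alpha)$. Given $\nu$ as in (ii), apply the
proposition with $\tau=\max(\nu,|Y|^+)$. The resulting least solution
agrees with $p$ for large $y$, so $p$ satisfies (ii).
\end{proof}

\section{A by-product}\label{diag}

The proof of Theorem~\ref{main} is complete. We record one use of the
dependence on $y$. The following statement is \cite[Theorem~5.6]{LH}
without its hypothesis that $2^{\aleph_0}<\mu$ in $W$.

\begin{corollary}
Let $\kappa$ be regular and uncountable in $V$. Put
$\kappa_n=(\kappa^{+n})^V$ and $\mu=(\kappa^{+\omega+1})^V$. Suppose
that, in $W$, every $\kappa_n$ has cofinality $\omega$, and
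$\mu=\sigma^{+k+1}$ for a singular cardinal $\sigma$ and some $k\le2$.
Let $\langle\mathcal C_{\alpha,n}:\alpha<\mu,\ n<\omega\rangle\in W$ be
such that, for each $n$, $\langle\mathcal C_{\alpha,n}:\alpha<\mu\rangle$
is in $V$ a sequence of clubs in $\mathcal P_\kappa(\kappa_n)$.

Then there is $\langle x_n:n<\omega\rangle\in W$ such that, for all
$\alpha<\mu$ and $\eta<\sigma$, all sufficiently large $n$ satisfy
\[
  x_n\in\mathcal C_{\alpha,n}\qquad\text{and}\qquad
  \cf(\sup(x_n\cap\kappa_j))>\eta\ \text{ for all }j\le n.
\]
\end{corollary}

\begin{proof}
Let $\lambda=(\kappa^{+\omega})^V$, and write
$\ch_n(x)=\langle\sup(x\cap\kappa_{n-i}):i\le n\rangle$. For this
application only, we quote three facts that translate the statement into
the language of Theorem~\ref{main}.
\begin{enumerate}
\item[(A)] Since every $\kappa_n$ has cofinality $\omega$ in $W$, there
is in $W$ a strictly $\subseteq$-increasing sequence
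$\langle y_n:n<\omega\rangle$ in $(\mathcal P_\kappa(\lambda))^V$ with
union $\lambda$ \cite[Lemma~3.1]{LH}; see also \cite{G2}.
\item[(B)] In $V$, for every club
$\mathcal C\subseteq\mathcal P_\kappa(\kappa_n)$ there is a fat tree of
type $\langle\kappa_n,\dots,\kappa_0\rangle$ each of whose branches is
$\ch_n(x)$ for some $x\in\mathcal C$ \cite[Lemma~4.1]{LH}.
\item[(C)] In $V$, there is a club
$\mathcal X_n\subseteq\mathcal P_\kappa(\kappa_n)$ such that each
sequence of ordinals of uncountable cofinality is $\ch_n(x)$ for at most
one $x\in\mathcal X_n$ \cite[Lemma~2.8]{LH}; see also \cite{MS}.
\end{enumerate}
Let $Y=\{y_n:n<\omega\}$, so that $|Y|^{+3}=\aleph_3<\mu$. For each $n$,
apply (B) in $V$ to the clubs $\mathcal C_{\alpha,n}\cap\mathcal X_n$ to
get a sequence of trees $\langle T_{y_n}(\alpha):\alpha<\mu\rangle\in V$.
Let $p$ be given by Theorem~\ref{main}.

For large $n$, $p_{y_n}$ is a branch of $T_{y_n}(0)$ whose entries have
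uncountable cofinality in $W$, and hence in $V$. For these $n$, let
$x_n$ be the unique member of $\mathcal X_n$ with
$\ch_n(x_n)=p_{y_n}$. Choose the remaining $x_n$ arbitrarily. Given
$\alpha<\mu$, we have $p_{y_n}\in T_{y_n}(\alpha)$ for large $n$, so
uniqueness gives $x_n\in\mathcal C_{\alpha,n}$ for large $n$. Given
$\eta<\sigma$, the cofinality bound is (ii) for any regular $\nu$ with
$\eta\le\nu<\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} U.~Abraham and M.~Magidor, \emph{Cardinal arithmetic}, in
Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem{DS} M.~D\v zamonja and S.~Shelah, \emph{On squares, outside
guessing of clubs and $I_{<f}[\lambda]$}, Fund. Math. \textbf{148}
(1995), 165--198.

\bibitem{G1} M.~Gitik, \emph{Some results on the nonstationary ideal
II}, Israel J. Math. \textbf{99} (1997), 175--188.

\bibitem{G2} M.~Gitik, \emph{A note on sequences witnessing singularity,
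following Magidor and Sinapova}, Math. Log. Q. \textbf{64} (2018),
249--253.

\bibitem{K} M.~Kojman, \emph{The A,B,C of pcf: a companion to pcf
theory, Part I}, 1995, arXiv:math/9512201.

\bibitem{LH} C.~Lambie-Hanson, \emph{Pseudo-Prikry sequences}, Proc.
Amer. Math. Soc. \textbf{146} (2018), 4905--4920. Results are numbered
as in arXiv:1707.09654.

\bibitem{MS} M.~Magidor and D.~Sinapova, \emph{Singular cardinals and
square properties}, Proc. Amer. Math. Soc. \textbf{145} (2017),
4971--4980.

\bibitem{SZ} E.~Schimmerling and J.~Zhang, \emph{Maximal Prikry
sequences}, 2026, arXiv:2601.22643.

\bibitem{Sh420} S.~Shelah, \emph{Advances in cardinal arithmetic}, in
Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993,
355--383.

\bibitem{Sh} S.~Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides
29, Oxford University Press, 1994.

\end{thebibliography}

\end{document}
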